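\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\toinp}{\overset{\PP}{\longrightarrow}}
\newcommand{\toindis}{\overset{d}{\longrightarrow}}
\newcommand{\toas}{\overset{a.s.}{\longrightarrow}}
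\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of the phase transition for additive fitness]{A short proof of the phase transition for the maximum degree in preferential attachment models with additive fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a preferential attachment graph with additive fitness, a vertex attracts new edges in proportion to its degree plus a random weight. Lodewijks and Ortgiese showed that the size and the location of the maximum degree fall into three regimes, according to the tail of the weights. We give a short proof of their theorem, for all three regimes and all three of their attachment rules. The degrees are controlled by one moment bound for one martingale. The Poisson limits are obtained by listing the vertices in order of fitness, and for infinite mean fitness a count of the edges replaces all truncation arguments. The proof also yields the weak disorder result under a sharp moment condition.
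\end{abstract}

\maketitle

\section{Introduction}

Which vertex of a growing network has the most connections? In the preferential attachment model of Barab\'asi and Albert~\cite{BA}, age decides: M\'ori~\cite{Mori} proved that the maximum degree grows at the same rate as the degree of a fixed vertex. Athreya, Ghosh and Sethuraman~\cite{AGS} extended this to affine rules with random out-degrees, and showed that one vertex eventually stays in the lead. Such persistent hubs have been studied for many other rules, see~\cite{DM,Gal,BB,Iyer}.

Erg\"un and Rodgers~\cite{ER} proposed adding a random fitness to the degree of each vertex. For bounded fitness the maximum degree behaves as before, as shown by Bhamidi~\cite{Bha}. For heavy-tailed fitness, Lodewijks and Ortgiese~\cite{LO} found a phase transition. Under \emph{weak disorder} an old vertex still wins. Under \emph{strong disorder} the winner at time $n$ was born at a time of order $n$, and its degree is comparable to the largest fitness. Under \emph{extreme disorder}, where the mean fitness is infinite, the maximum degree is of order $n$. For trees, the growth of the degrees under weak disorder also follows from the P\'olya urn representation of S\'enizergues~\cite{Sen}. For the other two regimes we know of no proof besides that in~\cite{LO}. Related results for weighted recursive graphs are in~\cite{LO2}.

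In this paper we give a short proof of this phase transition, which is \cite[Theorem~2.7]{LO}. (Numbered references to~\cite{LO} are to the arXiv version of February 2020. The separate results there on the empirical degree distribution are neither used nor reproved here.) From~\cite{LO} we keep the plan of comparing each degree with its conditional mean given the fitness values, and the linear martingale, which goes back to~\cite{Mori}. We simplify the proof in two ways.

First, the argument in~\cite{LO} uses a family of martingales built from Gamma functions, of both positive and negative order, with modified and stopped versions for one of the attachment rules. We use only the linear martingale. Its predictable quadratic variation is at most a multiple of its own running maximum, so Burkholder's inequality bounds all its moments at once. This one bound gives the positivity of the limiting degrees, the uniform control needed for weak disorder, and concentration in both other regimes. It also shows that the limiting degrees are distinct, a fact that is used without proof in that version of~\cite{LO}.

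Second, the conditional means are treated in~\cite{LO} as functionals of a vaguely convergent point process. Under extreme disorder the functional is not continuous, which leads to truncations in age and in fitness and to two decompositions into scales. We instead follow the vertex with the $k$th largest fitness, for fixed $k$, using the representation of order statistics employed by LePage, Woodroofe and Zinn~\cite{LWZ}. Under extreme disorder the limiting shares of the edges taken by these vertices add up to one, so nothing is left for any other vertex. Under strong disorder, a single moment estimate rules out the other vertices.

Apart from textbook probability, the proof needs only Burkholder's inequality, the Marcinkiewicz--Zygmund strong law and two basic facts about regular variation. Each is stated where it is used.

\medskip
\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$. Conditioning on the whole fitness sequence is indicated by $\PP_\F$ and $\E_\F$. The $\sigma$-field generated by this sequence and by the graphs up to time $n$ is $\cH_n$. Conditioning on it is indicated by $\PP_n$, $\E_n$, $\Var_n$ and $\Cov_n$, and $\|Y\|_{p,n}:=\E_n[|Y|^p]^{1/p}$. The letter $C$ denotes a constant that depends only on the exponent $p$ and the model parameter $m$, and may change from line to line.

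\section{Definitions and main results}

Let $\F,\F_1,\F_2,\dots$ be i.i.d.\ with values in $(0,\infty)$. Fix $m,m_0,n_0\in\N$, and put
\[
S_n:=\F_1+\dots+\F_n,\qquad D_n:=m_0+m(n-n_0)+S_n .
\]
We consider directed graphs $\G_n$ on $[n]$, $n\ge n_0$, and write $\Z_n(i)$ for the in-degree of $i$ in $\G_n$. The following models and their names are those of~\cite{LO}.

\begin{definition}[Preferential attachment with fitness]\label{def:paf}
Start from a fixed graph $\G_{n_0}$ with $m_0$ edges. The graph $\G_{n+1}$ consists of $\G_n$, the vertex $n+1$, and edges from $n+1$ into $[n]$. Given $\cH_n$, these edges follow one of three rules.
\begin{description}
\item[PAFRO (random out-degree)] We have $m=1$. Each $i\in[n]$ receives one edge with probability $(\Z_n(i)+\F_i)/D_n$, and none otherwise. These events are pairwise non-positively correlated.
\item[PAFFD (fixed degree)] There are $m$ edges. Their endpoints are independent, and each equals $i$ with probability $(\Z_n(i)+\F_i)/D_n$.
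\item[PAFUD (updating degree)] There are $m$ edges, drawn one after another. The $j$th ends at $i$ with probability $(d+\F_i)/(D_n+j-1)$, where $d$ is the in-degree of $i$ after the first $j-1$ have been drawn.
\end{description}
\end{definition}

\begin{assumption}\label{ass:pl}
For some $\alpha>1$ and some function $\ell$ slowly varying at infinity, $\PP(\F>x)=\ell(x)x^{-(\alpha-1)}$.
\end{assumption}

When $\E[\F]<\infty$ we set $\theta:=1+\E[\F]/m$. Under Assumption~\ref{ass:pl} we set
\[
\gamma:=\frac1{\alpha-1},\qquad Q(y):=\inf\{x\ge0:\PP(\F>x)\le 1/y\}\quad(y\ge1),\qquad u_n:=Q(n),
\]
and let $\Pi$ be a Poisson point process on $(0,1)\times(0,\infty)$ with intensity $\dd t\times(\alpha-1)x^{-\alpha}\dd x$. Finally, $I_n$ is the smallest vertex of maximal in-degree in $\G_n$.

\begin{theorem}[Fixed and maximum degrees]\label{thm:main}
The following hold for each model in Definition~\ref{def:paf}.
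\begin{itemize}
\item[(i)] If $\E[\F^{1+\eps}]<\infty$ for some $\eps>0$, then $n^{-1/\theta}\Z_n(i)\toas\xi_i$ for every $i\in\N$. Almost surely the $\xi_i$ are finite, positive and pairwise distinct.
\item[(ii)] If Assumption~\ref{ass:pl} holds with $\alpha\in(1,2)$, then $\Z_n(i)$ converges almost surely to a finite limit for every $i\in\N$.
\item[(iii)] \emph{Weak disorder.} If $\E[\F]<\infty$ and $\E[\F^\theta]<\infty$, then for an almost surely finite $I$,
\[
I_n\toas I,\qquad n^{-1/\theta}\max_{i\in[n]}\Z_n(i)\toas\sup_{i\ge1}\xi_i=\xi_I .
\]
\item[(iv)] \emph{Strong disorder.} If Assumption~\ref{ass:pl} holds with $\alpha\in(2,1+\theta)$, then
\[
\Big(\frac{I_n}n,\ \max_{i\in[n]}\frac{\Z_n(i)}{u_n}\Big)\toindis(I,Y),\qquad Y:=\sup_{(t,f)\in\Pi}f\,(t^{-1/\theta}-1).
\]
Here $I$ and $Y$ are independent and, with $g(t):=\int_0^t(s^{-1/\theta}-1)^{\alpha-1}\dd s$,
\[
\PP(I\le t)=\frac{g(t)}{g(1)}\quad(0\le t\le1),\qquad \PP(Y\le y)=\exp\{-g(1)y^{-(\alpha-1)}\}\quad(y>0).
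\]
\item[(v)] \emph{Extreme disorder.} If Assumption~\ref{ass:pl} holds with $\alpha\in(1,2)$, then
\[
\Big(\frac{I_n}n,\ \max_{i\in[n]}\frac{\Z_n(i)}{n}\Big)\toindis\Big(I,\ m\sup_{(t,f)\in\Pi}f\int_t^1\frac{\dd s}{S(s)}\Big),\qquad S(s):=\sum_{(t,f)\in\Pi}f\,\ind_{\{t\le s\}}.
\]
\end{itemize}
In {\rm(iv)} and {\rm(v)} the supremum is almost surely attained at a unique point of $\Pi$, and $I\in(0,1)$ is the first coordinate of that point.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.7]{LO}, where $\theta$ is called $\theta_m$ and the inequality in the definition of $u_n$ is reversed by a misprint. Part (iii) is stated there under the stronger hypothesis $\E[\F^{\theta+\eps}]<\infty$. Remark~\ref{rem:sharp} shows that the hypothesis above is sharp.
\end{remark}

\section{Overview of the proofs}\label{sec:overview}

We begin with the identities on which everything rests. Let $n\ge n_0$ and let $i,j\in[n]$ be distinct. Put
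\[
X_n(i):=\Z_n(i)+\F_i,\qquad q:=X_n(i)/D_n,\qquad \Delta_n(i):=\Z_{n+1}(i)-\Z_n(i)\in\{0,\dots,m\}.
\]
In all three models,
\begin{equation}\label{eq:step}
\E_n[\Delta_n(i)]=mq,\qquad mq(1-q)\le\Var_n(\Delta_n(i))\le m^2q,\qquad \Cov_n(\Delta_n(i),\Delta_n(j))\le0 .
\end{equation}
For PAFRO this is immediate, and for PAFFD the increments are multinomial. For PAFUD they are the counts in $m$ draws from a P\'olya urn of total weight $D_n$. These have the multinomial mean, and their covariance matrix is the multinomial one multiplied by $(D_n+m)/(D_n+1)\in[1,m]$. From now on we do not distinguish between the models.

Define
\[
c_n:=\prod_{j=n_0}^{n-1}\Big(1+\frac m{D_j}\Big)^{-1}\quad(c_n:=1\text{ for }n\le n_0),\qquad M_n(i):=c_nX_n(i)\quad(n\ge i\vee n_0).
\]
Then
\begin{equation}\label{eq:incr}
M_{n+1}(i)-M_n(i)=c_{n+1}\big(\Delta_n(i)-mq\big),
\end{equation}
so $M_n(i)$ is a positive martingale under $\PP_\F$, with an almost surely finite limit $M_\infty(i)$. Taking expectations gives
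\begin{equation}\label{eq:mean}
z_n(i):=\E_\F[\Z_n(i)]=\F_i\Big(\frac{c_i}{c_n}-1\Big)+\frac{c_i}{c_n}\Z_{i\vee n_0}(i).
\end{equation}
The last term is at most $m_0/c_n$, and it vanishes for $i>n_0$. Moreover,
\begin{equation}\label{eq:mass}
\sum_{i=1}^nz_n(i)=m_0+m(n-n_0).
\end{equation}
Indeed, this holds for $n=n_0$. If it holds for $n$, then $\sum_{i\le n}\E_\F[X_n(i)]=D_n$, so by~\eqref{eq:step} the expected number of new edges is $m$.

The conditional means $z_n(i)$ depend only on $\F_1,\dots,\F_n$, and we find their limits in Section~\ref{sec:ppp}. In Section~\ref{sec:mart} we bound the fluctuations of $M_n(i)$, and deduce that the degrees concentrate and that the limits $M_\infty(i)$ are positive and distinct. Section~\ref{sec:proof} combines these results. There, the maximum and its location are handled together, by proving that the whole rescaled degree sequence converges uniformly.

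\section{Convergence of the conditional means}\label{sec:ppp}

Suppose that Assumption~\ref{ass:pl} holds. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Independently, let $t_1,t_2,\dots$ be i.i.d.\ uniform on $(0,1)$. With $f_k:=\Gamma_k^{-\gamma}$, we may take $\Pi=\{(t_k,f_k):k\in\N\}$.

We construct the fitness values from the same variables. For $k\in[n]$ let $\sigma_n(k):=\#\{j\in[n]:t_j\le t_k\}$, and set
\begin{equation}\label{eq:coupling}
\F_{\sigma_n(k)}:=Q(\Gamma_{n+1}/\Gamma_k),\qquad f_{n,k}:=\F_{\sigma_n(k)}/u_n,\qquad t_{n,k}:=\sigma_n(k)/n .
\end{equation}
(We take $n\ge2$, so that $u_n>0$.) The ratios $\Gamma_k/\Gamma_{n+1}$, $k\in[n]$, are distributed as the order statistics of $n$ independent uniform variables, and $\sigma_n$ is an independent uniform permutation. Also, $Q(1/U)$ has the law of $\F$ when $U$ is uniform. So for each $n$ the vector $(\F_1,\dots,\F_n)$ in~\eqref{eq:coupling} has the correct law. This vector is built afresh for each $n$. Hence, for functions of $(\F_1,\dots,\F_n)$, we transfer only tightness and convergence in probability to constants between the coupling and the original model.

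To treat parts (iv) and (v) together, define
\[
\begin{aligned}
b_n&:=u_n,& y_k&:=f_k(t_k^{-1/\theta}-1)&&\text{if }\alpha\in(2,1+\theta),\\
b_n&:=n,& y_k&:=mf_k\int_{t_k}^1\frac{\dd s}{S(s)}&&\text{if }\alpha\in(1,2).
\end{aligned}
\]
In the second case $f_k\sim k^{-\gamma}$ with $\gamma>1$, so almost surely $0<S(s)<\infty$ for all $s\in(0,1]$. Let $y_{n,k}:=z_n(\sigma_n(k))/b_n$ for $k\le n$, and $y_{n,k}:=0$ for $k>n$.

\begin{proposition}\label{prop:means}
Let $\alpha\in(2,1+\theta)$ or $\alpha\in(1,2)$. Almost surely the $y_k$ are positive, pairwise distinct and tend to $0$. In the coupling~\eqref{eq:coupling},
\[
\sup_{k\ge1}|y_{n,k}-y_k|\toinp0 .
\]
\end{proposition}

We need two lemmas. The first concerns the original i.i.d.\ sequence. It is the qualitative part of \cite[Lemma~6.4]{LO}, and we include its proof.

\begin{lemma}\label{lem:c}
\leavevmode
\begin{itemize}
\item[(a)] If $\E[\F^{1+\eps}]<\infty$ for some $\eps>0$, then $w_n:=c_nn^{1/\theta}$ converges almost surely to a limit $w\in(0,\infty)$.
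\item[(b)] If Assumption~\ref{ass:pl} holds with $\alpha\in(1,2)$, then $c_n$ converges almost surely to a positive limit.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $r\in(1,2)$ with $\E[\F^r]<\infty$. The Marcinkiewicz--Zygmund strong law \cite[Theorem~6.7.1]{Gut} states that then $S_n=n\E[\F]+o(n^{1/r})$ almost surely. Hence $\log(1+m/D_n)=1/(\theta n)+O(n^{1/r-2})$, and the error term is summable.

(b) Choose $\beta\in(1,\gamma)$. Then $\PP(S_n\le n^\beta)\le\exp\{-n\PP(\F>n^\beta)\}=\exp\{-n^{1-\beta/\gamma+o(1)}\}$, which is summable. So almost surely $D_n>n^\beta$ for all large $n$, and $\sum_n1/D_n<\infty$.
\end{proof}

The second lemma is standard in the theory of order statistics, compare~\cite{LWZ}.

\begin{lemma}\label{lem:order}
In the coupling, almost surely $(t_{n,k},f_{n,k})\to(t_k,f_k)$ for every $k$. For every $\beta\in(0,\gamma)$ there is an almost surely finite $K$ such that $f_{n,k}\le Kk^{-\beta}$ for all $n$ and all $k\le n$.
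\end{lemma}

\begin{proof}
The function $Q$ is non-decreasing. As the inverse of $x\mapsto1/\PP(\F>x)$, it is regularly varying with index $\gamma$ \cite[Theorem~1.5.12]{BGT}. The law of large numbers gives $t_{n,k}\to t_k$ and $\Gamma_{n+1}/n\to1$, and hence $f_{n,k}\to\Gamma_k^{-\gamma}$.

If $h$ is locally bounded on $[1,\infty)$ and regularly varying with positive index, then $\sup_{1\le y\le x}h(y)\sim h(x)$ as $x\to\infty$ \cite[Theorem~1.5.3]{BGT}. Take $h(y)=y^{-\beta}Q(y)$, $x=\Gamma_{n+1}/\Gamma_1$ and $y=\Gamma_{n+1}/\Gamma_k$. For all large $n$ and all $k\le n$ this gives
\[
f_{n,k}\le2(\Gamma_1/\Gamma_k)^\beta f_{n,1}.
\]
The bound follows, since $f_{n,1}$ converges and $\Gamma_k/k\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:means}]
The $y_k$ are clearly positive. For $k\ne l$, fix all the variables except $t_k$, and let $t_k$ increase through $(0,t_l)$. Then $y_l$ stays constant while $y_k$ strictly decreases. (When $\alpha<2$, note that for $s\ge t_k$ we have $S(s)=f_k+\sum_{j\ne k}f_j\ind_{\{t_j\le s\}}$, which does not involve $t_k$.) So $\PP(y_k=y_l,\ t_k<t_l)=0$, and the $y_k$ are almost surely distinct.

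\smallskip
\emph{Extreme disorder.} Here we argue almost surely in the coupling. As $\gamma>1$, we have $n/u_n\to0$ and we may use Lemma~\ref{lem:order} with $\beta>1$. For $s\in(0,1)\setminus\{t_1,t_2,\dots\}$, dominated convergence then gives
\begin{equation}\label{eq:D}
\frac{D_{\lfloor sn\rfloor}}{u_n}=\sum_{j=1}^nf_{n,j}\ind_{\{t_{n,j}\le s\}}+o(1)\longrightarrow S(s).
\end{equation}
Fix $k$ and let $i=\sigma_n(k)$, which exceeds $n_0$ for large $n$. Since $D_j\ge\F_i$ for $j\ge i$, the sum $A_n:=\sum_{j=i}^{n-1}m/D_j$ is at most $mn/(u_nf_{n,k})$, and so tends to $0$. Also $A_n\le c_i/c_n-1\le e^{A_n}-1$. Therefore, by~\eqref{eq:mean},
\[
y_{n,k}=(1+o(1))\frac{\F_iA_n}n=(1+o(1))\,m\int_{t_{n,k}}^1\frac{\F_i}{D_{\lfloor sn\rfloor}}\,\dd s\longrightarrow y_k ,
\]
where we used~\eqref{eq:D} and the fact that the integrand is at most $1$. Now we count edges. By~\eqref{eq:mass} and Tonelli's theorem,
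\[
\sum_{k\ge1}y_{n,k}\longrightarrow m,\qquad\text{and}\qquad\sum_{k\ge1}y_k=m\int_0^1\frac{\sum_kf_k\ind_{\{t_k\le s\}}}{S(s)}\,\dd s=m .
\]
In particular $y_k\to0$. The terms are non-negative, so Scheff\'e's lemma yields $\sum_k|y_{n,k}-y_k|\to0$.

\smallskip
\emph{Strong disorder.} By~\eqref{eq:mean}, for $k\le n$,
\begin{equation}\label{eq:strong}
0\le y_{n,k}-f_{n,k}\Big(\frac{w_{\sigma_n(k)}}{w_n}\,t_{n,k}^{-1/\theta}-1\Big)\le\frac{m_0}{c_nu_n}.
\end{equation}
Lemma~\ref{lem:c}(a) applies because $\alpha>2$, and $u_n=n^{\gamma+o(1)}$ with $\gamma>1/\theta$. Hence, in the original model and so also in the coupling,
\[
\frac1{c_nu_n}\toinp0,\qquad\max_{\sqrt n\le i\le n}\Big|\frac{w_i}{w_n}-1\Big|\toinp0,\qquad L_n:=\max_{i\le n}\frac{w_i}{w_n}\ \text{ is tight}.
\]
With Lemma~\ref{lem:order}, this gives $y_{n,k}\toinp y_k$ for each fixed $k$.

To control large $k$, choose $r\in(\alpha-1,\theta)$ and then $\beta\in(1/r,\gamma)$. By~\eqref{eq:strong} and Lemma~\ref{lem:order},
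\[
\sup_{k>l}y_{n,k}\le KL_n\Big(\sum_{l<k\le n}k^{-\beta r}t_{n,k}^{-r/\theta}\Big)^{1/r}+\frac{m_0}{c_nu_n}.
\]
As $\sigma_n(k)$ is uniform on $[n]$, we have $\E[t_{n,k}^{-r/\theta}]\le\int_0^1t^{-r/\theta}\dd t<\infty$. Since $\beta r>1$, the mean of the sum tends to $0$ as $l\to\infty$, uniformly in $n$. Thus
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\PP\Big(\sup_{k>l}y_{n,k}>\delta\Big)=0\qquad\text{for every }\delta>0.
\]
Likewise $\sum_ky_k^r\le K^r\sum_kk^{-\beta r}t_k^{-r/\theta}<\infty$ almost surely, so $y_k\to0$. Together with the convergence for fixed $k$, this proves the claim.
\end{proof}

\section{Martingales and concentration}\label{sec:mart}

We return to the original model. The aim of this section is to prove two propositions.

\begin{proposition}\label{prop:conc}
If Assumption~\ref{ass:pl} holds with $\alpha\in(2,1+\theta)$ or $\alpha\in(1,2)$, then
\[
\frac1{b_n}\max_{i\in[n]}|\Z_n(i)-z_n(i)|\toinp0 .
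\]
\end{proposition}

\begin{proposition}\label{prop:ties}
If $\E[\F^{1+\eps}]<\infty$ for some $\eps>0$, then almost surely the limits $M_\infty(i)$, $i\in\N$, are positive and pairwise distinct.
\end{proposition}

Since $c_n-c_{n+1}=mc_{n+1}/D_n$, we have $c_{n+1}^2mq=(c_n-c_{n+1})M_n(i)D_n/(D_n+m)$. Also $D_n(1-q)\ge S_n-\F_i$, because $\Z_n(i)\le m_0+m(n-n_0)$. So \eqref{eq:step} and~\eqref{eq:incr} give
\begin{equation}\label{eq:var}
\frac{S_n-\F_i}{D_n+m}\,(c_n-c_{n+1})M_n(i)\le\Var_n(M_{n+1}(i))\le m\,(c_n-c_{n+1})M_n(i).
\end{equation}
The factors $c_n-c_{n+1}$ telescope, and this leads to the moment bound behind both propositions.

\begin{lemma}\label{lem:moment}
For $p\ge2$ and $i\vee n_0\le k\le n$,
\begin{equation}\label{eq:moment}
\Big\|\max_{k\le l\le n}|M_l(i)-M_k(i)|\Big\|_{p,k}\le C\Big(c_k+\sqrt{(c_k-c_n)M_k(i)}\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:momentinf}
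\Big\|\sup_{l\ge k}|M_l(i)-M_k(i)|\Big\|_{p,k}\le C\Big(c_k+\sqrt{c_kM_k(i)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We use Burkholder's inequality (\cite[Theorem~21.1]{Bur}, or \cite[Theorem~2.11]{HH}) in the following form. If a martingale $(N_l)$ starts at $0$, has increments bounded in absolute value by $a$, and the conditional variances of its increments sum to $V$, then $\|\max_l|N_l|\|_p\le C(a+\|\sqrt V\|_p)$.

Apply this under $\PP_k$ to $N_l=M_l(i)-M_k(i)$, $k\le l\le n$. Write $N:=\max_l|N_l|$ and $x:=\|N\|_{p,k}$. By~\eqref{eq:incr} we may take $a=mc_k$, and in particular $x<\infty$. By~\eqref{eq:var},
\[
V\le m(c_k-c_n)(M_k(i)+N)\le m(c_k-c_n)M_k(i)+mc_kN .
\]
As $\|\sqrt N\|_{p,k}\le\sqrt x$, we obtain
\[
x\le C\Big(c_k+\sqrt{(c_k-c_n)M_k(i)}\Big)+C\sqrt{c_kx}.
\]
The last term is at most $x/2+C^2c_k/2$, which proves~\eqref{eq:moment}. Letting $n\to\infty$ gives~\eqref{eq:momentinf}.
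\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Take $k=i\vee n_0$, so that $M_k(i)$ depends only on the fitness values. Then
\[
\Z_n(i)-z_n(i)=\frac{M_n(i)-M_k(i)}{c_n},\qquad(c_k-c_n)M_k(i)=c_kc_n\big(z_n(i)-\Z_k(i)\big)\le c_nz_n(i).
\]
Put $Y_n:=\max_{i\in[n]}z_n(i)/b_n$. A union bound, Markov's inequality and~\eqref{eq:moment} give, for $\delta>0$,
\[
\PP_\F\Big(\max_{i\in[n]}|\Z_n(i)-z_n(i)|>\delta b_n\Big)\le\frac{Cn}{\delta^p}\bigg(\frac1{b_nc_n}+\sqrt{\frac{Y_n}{b_nc_n}}\bigg)^p .
\]
The sequence $Y_n$ is tight by Proposition~\ref{prop:means}. By Lemma~\ref{lem:c}, almost surely $b_nc_n=n^{\eta+o(1)}$, where $\eta=\gamma-1/\theta>0$ for strong disorder and $\eta=1$ for extreme disorder. For $p>2/\eta$ the right-hand side therefore tends to $0$ in probability. The left-hand side is at most $1$, so its expectation tends to $0$.
\end{proof}

For the second proposition we bound a conditional probability from below, uniformly in time, and apply L\'evy's zero--one law. This strategy is familiar from urn models, see for example~\cite{Pem}. The lower bound is of Paley--Zygmund type.

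\begin{proof}[Proof of Proposition~\ref{prop:ties}]
Fix $i\ne j$ and work under $\PP_\F$. Let either
\[
W_n=V_n=M_n(i),\qquad\text{or}\qquad W_n=M_n(i)-M_n(j),\quad V_n=M_n(i)+M_n(j).
\]
In both cases we must show that $W_\infty\ne0$ almost surely.

The fraction in~\eqref{eq:var} depends only on the fitness values, and tends to $2\kappa:=1-1/\theta>0$. As the covariance in~\eqref{eq:step} is non-positive, there is a $k_0$, depending only on the fitness values, such that
\[
\Var_n(W_{n+1})\ge\kappa(c_n-c_{n+1})V_n\qquad\text{for }n\ge k_0.
\]
Let $k\ge k_0$. The martingale $W_n$ converges in $L^2$ by~\eqref{eq:momentinf}, $V_n$ is a martingale, and $c_n\to0$ by Lemma~\ref{lem:c}(a). Hence
\[
\E_k[W_\infty^2]=W_k^2+\sum_{n\ge k}\E_k\big[\Var_n(W_{n+1})\big]\ge W_k^2+\kappa c_kV_k>0 .
\]
On the other hand $c_k\le V_k/\F_i$, so \eqref{eq:momentinf} with $p=4$ gives
\[
\|W_\infty\|_{4,k}\le|W_k|+C(1+\F_i^{-1/2})\sqrt{c_kV_k}\le B\,\|W_\infty\|_{2,k},
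\]
where $B:=1+C(1+\F_i^{-1/2})\kappa^{-1/2}$ does not depend on $k$. By the Cauchy--Schwarz inequality,
\[
\PP_k(W_\infty\ne0)\ge\frac{\E_k[W_\infty^2]^2}{\E_k[W_\infty^4]}\ge B^{-4}.
\]
By L\'evy's zero--one law the left-hand side tends almost surely to $\ind_{\{W_\infty\ne0\}}$ as $k\to\infty$. This indicator must therefore equal $1$.
\end{proof}

\section{Proof of the maximum degree theorem}\label{sec:proof}

We use the following observation, which plays the role of \cite[Proposition~3.1]{AGS}.
\begin{itemize}
\item[$(*)$] Suppose that positive, pairwise distinct numbers $x_k$ tend to $0$. Then there is a largest one, $x_{k^*}$, and $x_{k^*}>\sup_{k\ne k^*}x_k$. Hence every sequence that is close enough to $(x_k)$ in the supremum norm has its unique maximum at $k^*$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Parts (i) and (ii).} We have $\Z_n(i)=M_n(i)/c_n-\F_i$, and $M_n(i)\to M_\infty(i)<\infty$ almost surely. So (ii) follows from Lemma~\ref{lem:c}(b). Part (i) follows from Lemma~\ref{lem:c}(a) and Proposition~\ref{prop:ties}, with $\xi_i=M_\infty(i)/w$.

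\smallskip
\emph{Part (iii).} As $\theta>1$, part (i) applies. By the Borel--Cantelli lemma, $\E[\F^\theta]<\infty$ implies that $\F_i=o(i^{1/\theta})$ almost surely. Thus $M_i(i)=c_i\F_i\to0$ as $i\to\infty$. By~\eqref{eq:momentinf} with $k=i>n_0$, almost surely
\[
\E_\F\Big[\sup_{n\ge i}|M_n(i)-M_i(i)|^p\Big]=O(c_i^{p/2})=O(i^{-p/(2\theta)}).
\]
This is summable in $i$ when $p>2\theta$. Hence $\sup_{n\ge i}M_n(i)\to0$ almost surely as $i\to\infty$. Since $n^{-1/\theta}\Z_n(i)\le M_n(i)/w_n$ and $\inf_nw_n>0$, it follows that $\xi_i\to0$, and that the convergence in (i) is uniform in $i$ (with $\Z_n(i):=0$ for $i>n$). Now apply $(*)$ to $(\xi_i)$.

\smallskip
\emph{Parts (iv) and (v).} For each $n$, take the fitness values from~\eqref{eq:coupling}, and sample $\G_n$ from its conditional law given these values. Propositions~\ref{prop:means} and~\ref{prop:conc} show that
\[
\sup_{k\ge1}\big|\Z_n(\sigma_n(k))/b_n-y_k\big|\toinp0,
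\]
where $\Z_n(\sigma_n(k))$ is read as $0$ for $k>n$. By Proposition~\ref{prop:means}, $(*)$ applies to $(y_k)$. So $I_n=\sigma_n(k^*)$ with probability tending to $1$, and by Lemma~\ref{lem:order},
\[
\Big(\frac{I_n}n,\ \max_{i\in[n]}\frac{\Z_n(i)}{b_n}\Big)\toinp(t_{k^*},y_{k^*}).
\]
This proves the convergence in both parts, and the final sentence of the theorem.

It remains to find the law of the limit in (iv). By the mapping theorem, the points $(t_k,y_k)$ form a Poisson process with intensity
\[
(t^{-1/\theta}-1)^{\alpha-1}\dd t\times(\alpha-1)y^{-\alpha}\dd y .
\]
The first factor has total mass $g(1)$, which is finite because $\alpha-1<\theta$. So the heights $y_k$ form a Poisson process with intensity $g(1)(\alpha-1)y^{-\alpha}\dd y$. Given the heights, the locations are i.i.d.\ with distribution function $g(t)/g(1)$. The highest point therefore has the stated law.
\end{proof}

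\begin{remark}\label{rem:sharp}
Under the hypothesis of (i), the condition $\E[\F^\theta]<\infty$ is necessary for (iii). If it fails, then $\limsup_ic_i\F_i=\infty$ almost surely, by the second Borel--Cantelli lemma. Choose a subsequence, depending only on the fitness values, along which $c_i\F_i\to\infty$. Along it, \eqref{eq:momentinf} gives $M_{2i}(i)/(c_i\F_i)\to1$ in $\PP_\F$-probability. Since $c_{2i}/c_i\to2^{-1/\theta}<1$, it follows that $c_{2i}\Z_{2i}(i)=M_{2i}(i)-c_{2i}\F_i\to\infty$ in $\PP_\F$-probability. So almost surely $n^{-1/\theta}\max_{i\in[n]}\Z_n(i)$ is unbounded. By (i), the sequence $I_n$ is then unbounded too.
\end{remark}

\end{document}
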